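\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal geometric overlap by counting sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Gromov, Lafforgue, Naor and Pach proved that large $(d+1)$-uniform hypergraphs of bounded degree can have overlap numbers in $\R^d$ as close as desired to those of complete hypergraphs, and that they cannot do asymptotically better. Their construction is analyzed by means of a geometric partition theorem, which they derive from a regularity lemma. We give a short proof that needs no partition. An embedding of $n$ vertices has only $dn$ coordinates, so among $rn$ prescribed hyperedges only $r^{O(n)}$ subfamilies can occur as the set of simplices covering a point. This is few enough for one random sample of hyperedges to serve all embeddings at once. We also give short, independent proofs of the matching upper bound and of the partition theorem itself.
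\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Place the vertices of a graph on a line and draw each edge as an interval. If every bisection of the graph cuts a fixed proportion of the edges, then at least that proportion of the intervals pass through a median, whatever the placement. Thus expanders, sparse as they are, cannot be drawn on a line without heavy overlap. Gromov~\cite{Gr} took this property as a starting point for a theory of expansion in higher dimensions.

\begin{definition}
Let $H=(V,E)$ be a finite $(d+1)$-uniform hypergraph with $E\ne\emptyset$. For $f:V\to\R^d$ and $q\in\R^d$, write
$$F(f,q)=\left\{e\in\binom{V}{d+1}:\ q\in\conv f(e)\right\}.$$
The \emph{overlap number} of $H$ is
$$c(H)=\min_f\,\max_q\ \frac{|E\cap F(f,q)|}{|E|}.$$
\end{definition}

Let $K_n$ denote the complete $(d+1)$-uniform hypergraph on $[n]=\{1,\ldots,n\}$, and put $c(d)=\lim_{n\to\infty}c(K_n)$. (The existence of the limit is rederived in Section~\ref{sec:upper}.) B\'ar\'any~\cite{Ba} proved that $c(d)>0$ for every $d$. In the plane, $c(2)=2/9$ by results of Boros and F\"uredi~\cite{BF} and of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN}.

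Gromov asked whether the overlap number can stay bounded away from zero along a sequence of larger and larger hypergraphs of bounded degree. Fox, Gromov, Lafforgue, Naor and Pach~\cite{FGLNP} showed that it can, and that sparsity costs arbitrarily little. Our main purpose is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.7]{FGLNP}}]\label{thm:main}
Let $d\ge1$ and $0<\e<1$. There is $r(d,\e)$ such that, whenever $r\ge r(d,\e)$ and $n$ is a sufficiently large multiple of $d+1$, some $r$-regular $(d+1)$-uniform hypergraph $H$ on $n$ vertices satisfies $c(H)\ge c(d)-\e$.
\end{theorem}

The proof below gives $r(d,\e)=O\left(d^4\e^{-2}\log(2d/\e)\right)$. Combined with the facts about $c(d)$ just quoted, Theorem~\ref{thm:main} answers Gromov's question in all dimensions, with the constant $2/9-\e$ in the plane \cite[Theorems 1.3 and 1.4]{FGLNP}. The value $c(d)$ is best possible.

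\begin{theorem}[{\cite[Theorem 1.6]{FGLNP}}]\label{thm:upper}
Let $d,\Delta\ge1$ and $\e>0$. A $(d+1)$-uniform hypergraph $H$ with maximum degree at most $\Delta$ satisfies $c(H)\le c(d)+\e$, provided that its number of nonisolated vertices is large enough in terms of $d$, $\Delta$ and $\e$.
\end{theorem}

Most of the work behind Theorem~\ref{thm:main} in~\cite{FGLNP} goes into a structural result. Call sets $A_0,\ldots,A_d\subseteq\R^d$ \emph{homogeneous} with respect to $q$ if the truth of the statement $q\in\conv\{x_0,\ldots,x_d\}$ is the same for all choices of $x_i\in A_i$.

\begin{theorem}[{\cite[Theorem 1.8]{FGLNP}}]\label{thm:partition}
Let $d\ge1$ and $0<\e<1$. There is $K=K(\e,d)\ge d+1$ with the following property. Let $k\ge K$, let $q\in\R^d$, and let $\mu$ be a finite Borel measure on $\R^d$ that vanishes on hyperplanes. Then $\R^d$ can be partitioned into $k$ Borel sets of equal measure so that at most an $\e$-fraction of the $(d+1)$-tuples of parts fail to be homogeneous with respect to $q$.
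\end{theorem}

The original proof of Theorem~\ref{thm:partition} combines repeated ham sandwich cuts with a Szemer\'edi-type lemma obtained by a density increment argument. More general and more efficient partitions were later constructed by Fox, Pach and Suk~\cite{FPS} from cuttings, by Chernikov and Starchenko~\cite{CS} in distal structures, and by Rubin~\cite{Ru} and Tidor and Yu~\cite{TY} from polynomial partitioning. Dikstein and Hopkins~\cite{DH} used Theorem~\ref{thm:partition} to obtain explicit complexes with nearly optimal overlap. Smaller positive overlap constants can be deduced from mixing lemmas and Pach's selection theorem~\cite{Pa}, which also supplies large homogeneous tuples; see~\cite{FGLNP,PRT,Op}. All the proofs of Theorem~\ref{thm:main} for general $d$ that we know pass through homogeneous tuples.

Our proof does not. For fixed $f$ and $q$, a random sample of $m$ hyperedges estimates the density of $F(f,q)$ to within $\e$, except with probability $e^{-\Omega(\e^2m)}$. A union bound over the $n^{O(n)}$ possible sets $F(f,q)$ would require $m$ to be of order $n\log n$. But the double sampling argument of Vapnik and Chervonenkis~\cite{VC} only requires us to count the traces of these sets on $2m$ hyperedges. When $m$ is of order $rn$, there are just $r^{O(n)}$ traces, since each is determined by the signs of $O(rn)$ determinants in $dn$ variables. As $\e^2r$ outgrows $\log r$, a constant $r$ suffices.

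Both tools are classical, and their combination is familiar in learning theory. Goldberg and Jerrum~\cite{GJ} bounded VC-dimensions by means of Warren's theorem~\cite{Wa} on sign patterns. Closest to our setting, Alon, Avdiukhin, Elboim, Fischer and Yaroslavtsev~\cite{AAEFY} used this method to bound the number of sampled distance comparisons needed to learn an embedding of $n$ points in $\R^d$. Our contribution is the observation that it yields the optimal overlap theorem directly. We prove the required forms of both tools in full.

\medskip

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} by a second moment argument. Theorem~\ref{thm:partition} is no longer needed for either, but it too has a short proof, which is given in Section~\ref{sec:partition}. These three sections are independent of one another.

Throughout, $h=d+1$, logarithms are natural, and hypergraphs have no repeated hyperedges. A map $f$ is in \emph{general position} if the images of any $h$ vertices are affinely independent. Simplices with empty intersection keep an empty intersection when their vertices are moved slightly, so a small perturbation of $f$ cannot increase $\max_q|E\cap F(f,q)|$. Hence $c(H)$ is the same whether we minimize over all maps, over injective maps, or over maps in general position.

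\section{Sparse hypergraphs from random samples---Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $r$ be a positive integer, let $n$ be a multiple of $h$, and put $m=rn/h$, the number of hyperedges of an $r$-regular $h$-uniform hypergraph on $[n]$. Write $\Omega=\binom{[n]}{h}$ and $\rho(F)=|F|/|\Omega|$ for $F\subseteq\Omega$. Let $\F$ be the family of all sets $F(f,q)$, where $f:[n]\to\R^d$ is in general position and $q\in\R^d$.

We first show that $\F$ has few traces on any $2m$ elements of $\Omega$. It follows that $m$ random elements of $\Omega$ give every member of $\F$ nearly its fair share. We then alter a few of these elements to make the hypergraph regular.

\subsection{Counting traces}

The first lemma is a variant of Warren's theorem~\cite{Wa}, with zero signs allowed as in~\cite{PR}. It is proved by counting critical points, in the manner of Milnor~\cite{Mi}; for the use of a logarithmic potential to count regions, see also~\cite{RW}. We need B\'ezout's inequality: $N$ real polynomials in $N$ variables, of degrees at most $k_1,\ldots,k_N$, have at most $k_1\cdots k_N$ common zeros at which their Jacobian matrix is invertible (see \cite[\S11.5]{BCR}).

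\begin{lemma}\label{lem:signs}
Let $P_1,\ldots,P_s$ be real polynomials in $x_1,\ldots,x_N$, and let $b_i$ be the sum of the degrees of those $P_j$ that involve $x_i$. As $x$ ranges over $\R^N$, the vector $(\sign P_j(x))_{j=1}^s\in\{-1,0,1\}^s$ takes at most $\prod_{i=1}^N(2b_i+1)$ values.
\end{lemma}

\begin{proof}
For each sign vector that occurs, choose one point realizing it. Take $\eta>0$ smaller than all nonzero values of the $|P_j|$ at these points. Put $Q_j=P_j^2-\eta^2$, and let $W$ be the open set where no $Q_j$ vanishes. The chosen points lie in distinct components of $W$, because on a component no $P_j$ can cross $\eta$ or $-\eta$. So it suffices to count components.

By Sard's theorem, the smooth map $\Psi(x)=x-\sum_j\nabla\log|Q_j(x)|$ from $W$ to $\R^N$ has a regular value $a$. The continuous function
$$\Phi(x)=e^{-\|x-a\|^2/2}\prod_j|Q_j(x)|$$
is positive on $W$, vanishes off $W$, and tends to $0$ at infinity. It therefore attains a maximum on each component of $W$. Since $\nabla\log\Phi=a-\Psi$, each component contains a solution of $\Psi(x)=a$, and the Jacobian of $\Psi$ is invertible there.

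Multiply the $i$th equation of this system by the product of those $Q_j$ that involve $x_i$. This gives a polynomial equation of degree at most $2b_i+1$. At each solution in $W$, the rows of the Jacobian are merely multiplied by nonzero numbers. B\'ezout's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:traces}
Let $e_1,\ldots,e_{2m}\in\Omega$, with repetitions allowed. As $F$ ranges over $\F$, the vector $(\one_F(e_j))_{j=1}^{2m}$ takes at most $T=(4d^2r+1)^{dn}$ values.
\end{lemma}

\begin{proof}
Translating $f$, we may assume that $q=0$. Regard the $dn$ coordinates of $f(1),\ldots,f(n)$ as variables. For $e=\{v_0<\cdots<v_d\}$, Cramer's rule shows that the barycentric coordinates of the origin with respect to $f(e)$ are proportional to the $h$ determinants
$$(-1)^i\det\big(f(v_0),\ldots,f(v_{i-1}),f(v_{i+1}),\ldots,f(v_d)\big),\qquad 0\le i\le d.$$
Thus $e\in F(f,0)$ if and only if these determinants are all nonnegative or all nonpositive.

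Apply Lemma~\ref{lem:signs} to the determinants of $e_1,\ldots,e_{2m}$. If the vertex $v$ lies in $D_v$ of the $e_j$, then each coordinate of $f(v)$ occurs in $dD_v$ determinants, each of degree $d$. The average of the $D_v$ is $2mh/n=2r$. By the inequality of arithmetic and geometric means, the number of sign vectors is at most
\[
\prod_{v=1}^n(2d^2D_v+1)^d\le(4d^2r+1)^{dn}.\qedhere
\]
\end{proof}

\subsection{Sampling and correcting the degrees}

The next lemma is the standard symmetrization form of the argument of~\cite{VC}.

\begin{lemma}\label{lem:sample}
Let $e_1,\ldots,e_m$ be independent and uniformly distributed in $\Omega$. Then the random variable
$$X=\max_{F\in\F}\Big(m\rho(F)-\sum_{j=1}^m\one_F(e_j)\Big)$$
satisfies $\E X\le\sqrt{2m\log T}$.
\end{lemma}

\begin{proof}
Take an independent second sample $e_1',\ldots,e_m'$ and independent uniform signs $\sigma_j=\pm1$. We have $\rho(F)=\E\one_F(e_j')$, and exchanging $e_j$ with $e_j'$ preserves the joint distribution of the samples. Hence
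$$\E X\le\E\max_{F\in\F}\sum_j\big(\one_F(e_j')-\one_F(e_j)\big)
=\E\max_{F\in\F}\sum_j\sigma_j\big(\one_F(e_j')-\one_F(e_j)\big).$$
Condition on both samples. By Lemma~\ref{lem:traces}, the last maximum is over at most $T$ sums $S=\sum_j\sigma_ja_j$ with fixed $|a_j|\le1$. For $\lambda>0$, each satisfies $\E e^{\lambda S}=\prod_j\cosh(\lambda a_j)\le e^{\lambda^2m/2}$. Jensen's inequality now gives
$$\exp\Big(\lambda\,\E\max_S S\Big)\le\sum_S\E e^{\lambda S}\le Te^{\lambda^2m/2}.$$
Take $\lambda=\sqrt{2(\log T)/m}$.
\end{proof}

To make the degrees exactly equal, we use a switching of the kind common in the study of regular graphs.

\begin{lemma}\label{lem:regular}
Let $G$ be an $h$-uniform hypergraph on $[n]$ with maximum degree at most $r$ and with $m-t>2h^2r^2$ hyperedges. Then some $r$-regular $h$-uniform hypergraph on $[n]$ contains all but at most $dt$ hyperedges of $G$.
\end{lemma}

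\begin{proof}
If $t=0$, then $G$ is regular. Otherwise the deficits $r-\deg v$ add up to $ht\ge h$, so we can list vertices $v_0,\ldots,v_d$, with no vertex appearing more often than its deficit. At most $h^2r$ vertices are equal or adjacent to some $v_i$. Greedily choose pairwise disjoint hyperedges $g_1,\ldots,g_d$ avoiding all these vertices. This is possible because at each stage at most $r(h^2r+dh)\le2h^2r^2$ hyperedges are excluded.

Form an $h\times h$ array whose rows are $(v_0,\ldots,v_d)$ and $g_1,\ldots,g_d$. Delete $g_1,\ldots,g_d$ from $G$ and add the $h$ columns. Each column consists of $h$ distinct vertices. Different columns meet $g_1$ in different vertices. No column was already a hyperedge, since $v_i$ had no neighbor in $g_1$. The degree of each vertex increases by the number of times it was listed, so it remains at most $r$. We have reduced $t$ by one at the cost of $d$ deletions, and the lemma follows by induction.
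\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be large enough that
$$\delta:=\sqrt{\frac{2dh\log(4d^2r+1)}{r}}+\frac{h^2}{\sqrt r}\le\frac\e2.$$
This holds for all $r\ge Cd^4\e^{-2}\log(2d/\e)$, where $C$ is an absolute constant. Let $n$ be large in terms of $d$, $\e$ and $r$, and choose $e_1,\ldots,e_m$ as in Lemma~\ref{lem:sample}. Let $D_v$ be the number of indices $j$ with $v\in e_j$, and put
$$Y=\sum_{v=1}^n\max\{D_v-r,0\}+\big|\{(i,j):\ i<j,\ e_i=e_j\}\big|.$$
Each $D_v$ has mean $r$ and variance at most $r$, so $\E\max\{D_v-r,0\}=\frac12\E|D_v-r|\le\frac12\sqrt r$. The second term of $Y$ has expectation $\binom m2/\binom nh$, which stays bounded as $n\to\infty$. Hence $\E Y\le n\sqrt r$, and by Lemma~\ref{lem:sample},
$$\E[X+hY]\le\sqrt{2m\log T}+hn\sqrt r=\delta m.$$
Fix an outcome with $X+hY\le\delta m$. Since $\emptyset\in\F$, we have $X\ge0$, and so $Y\le m/2$.

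By deleting $t\le Y$ terms of the sample, we can remove all repetitions and make all degrees at most $r$. As $n$ is large, Lemma~\ref{lem:regular} applies to the remaining hypergraph. It gives an $r$-regular hypergraph $H=([n],E)$, at the cost of at most $dt$ further deletions. Thus, for every $F\in\F$,
\begin{equation}\label{eq:share}
|E\cap F|\ge\sum_{j=1}^m\one_F(e_j)-ht\ge m\rho(F)-X-hY\ge\big(\rho(F)-\delta\big)|E|.
\end{equation}
For every $f$ in general position, there is a point $q$ with $\rho(F(f,q))\ge c(K_n)$, by the definition of $c(K_n)$. Applying~\eqref{eq:share} to $F(f,q)$, we obtain $c(H)\ge c(K_n)-\e/2$. For large $n$, this is at least $c(d)-\e$.
\end{proof}

\section{The matching upper bound---Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

In~\cite{FGLNP}, the vertices are mapped by a random bijection onto an extremal configuration of the same size, and a martingale estimate is used. It is easier to map them independently into a configuration of fixed size. Then only boundedly many points $q$ need to be considered.

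\begin{lemma}\label{lem:upper}
Let $N\ge h$ and $\delta>0$. If an $h$-uniform hypergraph $H=(V,E)$ has maximum degree at most $\Delta$ and $|E|>2^{2^N}h\Delta/\delta^2$, then
$$c(H)\le c(K_N)+\frac{h^2}{N}+\delta.$$
\end{lemma}

\begin{proof}
Let $g:[N]\to\R^d$ attain the minimum in the definition of $c(K_N)$. Choose $\chi:V\to[N]$ uniformly at random, set $f=g\circ\chi$, and let $X_q=|E\cap F(f,q)|/|E|$. On a given hyperedge, $\chi$ fails to be injective with probability at most $h^2/N$, and otherwise its image is a uniformly random $h$-subset of $[N]$. Hence $\E X_q\le c(K_N)+h^2/N$. Each hyperedge meets at most $h\Delta$ hyperedges, itself included, and disjoint hyperedges have independent images. So $X_q$ has variance at most $h\Delta/|E|$.

The random variable $X_q$ depends on $q$ only through the family of sets $S\subseteq[N]$ with $q\in\conv g(S)$. There are thus at most $2^{2^N}$ distinct variables $X_q$. By Chebyshev's inequality, with positive probability none of them exceeds its mean by more than $\delta$.
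\end{proof}

For $H=K_n$, the ratio of the degree to $|E|$ is $h/n$. The lemma therefore gives $\limsup_n c(K_n)\le c(K_N)+h^2/N$ for every $N\ge h$, which shows that the limit $c(d)$ exists. To prove Theorem~\ref{thm:upper}, choose $N$ with $c(K_N)+h^2/N\le c(d)+\e/2$ and take $\delta=\e/2$. A hypergraph with $n$ nonisolated vertices has at least $n/h$ hyperedges, so the lemma applies once $n$ is large. \qed

\section{Homogeneous partitions---Proof of Theorem~\ref{thm:partition}}\label{sec:partition}

We may assume that $q=0$. In this section, a \emph{half-space} is a set $\{x:\langle u,x\rangle\ge0\}$ with $u\ne0$. Any $d$ points lie in a common half-space. We show that a bounded family of half-spaces already accommodates most $d$-tuples, and that the boundary hyperplanes of such a family give the partition.

The first lemma adapts the proof of Rado's centerpoint theorem~\cite{Ra}.

\begin{lemma}\label{lem:half}
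For any Borel probability measures $\mu_1,\ldots,\mu_d$ on $\R^d$, there is a half-space $S$ with $\mu_i(S)\ge1/h$ for all $i$.
\end{lemma}

\begin{proof}
Let $U_i$ be the set of vectors $u$ with $\mu_i\{x:\langle u,x\rangle<0\}>1-1/h$. It is open, by Fatou's lemma. For any $h$ vectors of $U_i$, some point $x$ has negative inner product with all of them. By Carath\'eodory's theorem, it follows that $0\notin\conv U_i$. Hence there is $p_i\ne0$ with $\langle u,p_i\rangle\le0$ for all $u\in U_i$, and the inequality is strict because $U_i$ is open. Choose $u\ne0$ orthogonal to $p_1,\ldots,p_{d-1}$, with $\langle u,p_d\rangle\ge0$. Then $u$ lies in no $U_i$, so it defines the required half-space.
\end{proof}

We iterate this by splitting product sets, a device used for homogeneous partitions in~\cite{FPS,CS}.

\begin{lemma}\label{lem:cover}
Let $x_1,\ldots,x_d$ be independent random points of $\R^d$, and let $t\ge0$ be an integer. There is a family of fewer than $2^{dt}$ half-spaces such that, except with probability at most $(1-h^{-d})^t$, one of them contains all of $x_1,\ldots,x_d$.
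\end{lemma}

\begin{proof}
For $t=0$, take the empty family. For $t\ge1$, Lemma~\ref{lem:half} gives a half-space $S$ that contains all the points with probability at least $h^{-d}$. There are $2^d-1$ other possibilities for the set $\{i:x_i\in S\}$. Conditioned on any one that has positive probability, the points are still independent, so the statement for $t-1$ applies. Take $S$ together with all the resulting families. The failure probability is at most $(1-h^{-d})(1-h^{-d})^{t-1}$, and the number of half-spaces is at most $1+(2^d-1)(2^{d(t-1)}-1)<2^{dt}$.
\end{proof}

The fact that $d+1$ separations suffice for homogeneity is due to Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer~\cite{KKPPT}. Here it follows from the usual continuity argument for well-separated sets (compare~\cite{BV}).

\begin{lemma}\label{lem:homog}
If every $d$ of the sets $A_0,\ldots,A_d$ lie in the interior of a common half-space, then $A_0,\ldots,A_d$ are homogeneous with respect to $0$.
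\end{lemma}

\begin{proof}
Let $x_i,y_i\in A_i$, and put $z_i(s)=(1-s)x_i+sy_i$ for $0\le s\le1$. By the hypothesis, the origin is never in the convex hull of $d$ of the points $z_i(s)$. The set $I$ of those $s$ for which $0\in\conv\{z_0(s),\ldots,z_d(s)\}$ is closed. If $s\in I$, then by Carath\'eodory's theorem the points $z_i(s)$ are affinely independent and all barycentric coordinates of the origin are positive. This persists under a small change of $s$, so $I$ is also open in $[0,1]$. Hence $0\in I$ if and only if $1\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The case $\mu=0$ is trivial, so we normalize $\mu$ to be a probability measure. Let $t=\lceil h^d\log(4h/\e)\rceil$, and take the half-spaces given by Lemma~\ref{lem:cover} for $d$ points with distribution $\mu$. Since $L$ hyperplanes cut $\R^d$ into at most $(L+1)^d$ open cells, their boundaries determine at most $M=2^{d^2t}$ cells.

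Let $x_0,\ldots,x_d$ be independent with distribution $\mu$. Almost surely each lies in a cell. Except with probability at most $h(1-h^{-d})^t\le\e/4$, every $d$ of them lie in one of our half-spaces, and then their cells lie in its interior. In that case the cells of $x_0,\ldots,x_d$ are homogeneous, by Lemma~\ref{lem:homog}.

Let $k\ge K:=\max\{h^2,\lceil4hM/\e\rceil\}$. As $\mu$ vanishes on hyperplanes, any Borel set can be sliced into pieces of prescribed measures. Cut from each cell as many parts of measure $1/k$ as possible. The rest of $\R^d$ has measure $j/k$ for some integer $j<M$. Cut it into $j$ further parts of measure $1/k$ or, if $j=0$, attach it to an existing part. All but at most $M$ of the $k$ parts are contained in cells.

The parts containing $x_0,\ldots,x_d$ are independent and uniformly distributed. They fail to be homogeneous with probability at most $\e/4+hM/k\le\e/2$, and they are distinct with probability at least $1-\binom h2/k\ge1/2$. So the fraction of nonhomogeneous tuples is at most $\e$, whether or not repeated parts are allowed.
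\end{proof}

For fixed $d$, this value of $K$ is polynomial in $1/\e$. Much better exponents follow from the methods of~\cite{Ru,TY}.

\section{Concluding remarks}

The only property of the relation $q\in\conv f(e)$ used to prove~\eqref{eq:share} is that it is decided by the signs of boundedly many polynomials of bounded degree in the points $f(v)-q$, $v\in e$. With different constants, the same proof applies to any relation of this kind.

Section~\ref{sec:partition} also gives a way to avoid B\'ezout's inequality, by returning to the strategy of~\cite{FGLNP} and accepting a worse dependence on $d$. Given $q$ and a map $f$ in general position, form the cells as above for the uniform measure on $f([n])$. At most $d2^{dt}$ vertices fall on the hyperplanes. Give these vertices one color, and color the others by their cells. Let $F'$ consist of the members of $F(f,q)$ whose vertices lie in homogeneous cells. Then $\rho(F')\ge\rho(F(f,q))-\e$ for large $n$, and membership in $F'$ depends only on colors. There are at most $(M+1)^n2^{(M+1)^h}$ possible sets $F'$, and $M$ does not depend on $r$. These sets and their number can therefore replace $\F$ and $T$ in Section~\ref{sec:main}.

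Finally, the hypergraphs constructed here are random. We have not simplified the explicit constructions from quotients of buildings in~\cite{FGLNP}, or those of~\cite{DH}. Nor does the argument apply to curved simplices, for which an embedding is no longer described by $O(n)$ real parameters.

\end{document}
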